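\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}
\title{Special moments in mixed bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent random digits, with $X_j$ uniform on a
centered arithmetic progression of length $p_j\ge2$. We show that exactly one
linear combination of them with decreasing positive coefficients has the same
first $2n$ moments as the uniform distribution on $[-1,1]$, and that it takes
one value in each of $p_1\cdots p_n$ equal subintervals. This proves the
mixed-base conjecture of Kuperberg, who settled the case of equal bases. We
also replace the constant $1$ in the conjectured inequality by the best
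possible constant, $0.2923\ldots$, which is a sum over the zeros of a partial
theta function.

The proof deforms the bases through real values and uses total positivity to
control the motion of the coefficients. It shows that the moment equations
have $n!$ solutions, all positive, whenever every $p_j^2$ is at least
$3.2336\ldots$. This threshold is also optimal.
\end{abstract}

\maketitle

\section{Introduction}

A random variable $Y$ which is uniform on $[-1,1]$ has an expansion in any
sequence of integer bases $p_1,p_2,\ldots\ge2$. Namely, $Y=\sum_j X_j/P_j$,
where $P_j=p_1\cdots p_j$, the digits $X_j$ are independent, and $X_j$ is
uniform on
\begin{equation}\label{e:digits}
\{1-p_j,\,3-p_j,\,\ldots,\,p_j-1\}.
\end{equation}
If the expansion is cut off after $n$ digits, then even the variance is wrong.
Kuperberg \cite[Theorem 1]{K} discovered that when all bases equal $p$, the
place values $1/P_j$ can be perturbed so that $2n$ moments become exact. He
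used the binary case to construct cubature formulas for the cube \cite{Kcub}.
He conjectured the same result for arbitrary bases \cite[Conjecture 6]{K} and
checked it for $(p_1,p_2)=(2,3)$ and $(3,2)$. We know of no later progress. In
this article we prove the conjecture, with the optimal constant.

The constant comes from the partial theta function
$$\Theta_q(x)=\sum_{m=0}^\infty(-x)^m q^{-\binom m2},\qquad q>1.$$
Katkova, Lobova, and Vishnyakova \cite{KLV} (see also \cite[Theorem D]{NV})
proved that there is a number $q_\infty=3.2336\ldots$ for which
\begin{equation}\label{e:klv}
q\ge q_\infty\iff \Theta_q\text{ has only real zeros}
\iff \Theta_q(x_0)\le0\text{ for some }x_0\in(1,q).
\end{equation}
In this case we list the zeros, which are positive, as
$\vartheta_1(q)\le\vartheta_2(q)\le\cdots$.

\begin{theorem}\label{th:main}
Let $p_1,\ldots,p_n\ge p\ge2$ be integers, and let $X_1,\ldots,X_n$ be
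independent and uniform on the sets \eqref{e:digits}. There is exactly one
choice of $a_1>\cdots>a_n>0$ for which
$$\tX=a_1X_1+\cdots+a_nX_n$$
and $Y$ have the same first $2n$ moments. It satisfies
$$D:=P_n\sum_{j=1}^n(p_j-1)\Bigl|a_j-\frac1{P_j}\Bigr|
\ <\ C_p:=(p-1)\sum_{k=1}^\infty\Bigl|\sqrt{\vartheta_k(p^2)}-p^{k-1}\Bigr|.$$
For every $p$ the constant $C_p$ is the best one valid for all $n$, and
$C_p\le C_2=0.2923\ldots$.
\end{theorem}

Kuperberg's conjecture consists of existence, uniqueness, and the inequality
$D<1$. Theorem~\ref{th:main} is also an improvement for equal bases, where the
proof in \cite{K} gives $D<2p/(p^2+p+1)$, or $4/7$ when $p=2$.

To interpret $D$, divide $[-1,1]$ into $P_n$ equal cells. The sum
$\sum_{j\le n}X_j/P_j$ runs through their midpoints in dictionary order, and
$D/P_n$ is the largest distance between this sum and $\tX$. So the values of
$\tX$ form an equal-weight quadrature formula of degree $2n+1$ with one node in
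each cell, and no node is farther from its midpoint than $14.7\%$ of the length
of a cell. Here are some values of $D$:
$$\begin{array}{c|cccccc}
(p_1,\ldots,p_n)&(3)&(2)&(2,3)&(3,2)&(2,2)&(2,2,2)\\ \hline
D&.121&.155&.174&.188&.250&.281
\end{array}$$
The table suggests that $D$ is monotonic. This is true term by term, and it is
the source of the optimal constant.

\begin{theorem}\label{th:mono}
In Theorem~\ref{th:main}, each term $D_j=P_n(p_j-1)|a_j-1/P_j|$ strictly
decreases when any one base is increased. It strictly increases when a new
base is placed in front of $p_1$ (which renumbers it as $D_{j+1}$). Moreover
$$\frac13<(-1)^{n-j}(a_jP_j-1)\prod_{i=j}^np_i^{2(n+1-i)}<2.$$
\end{theorem}

With $q_j=p_j^2$ and $b_j=a_j^2$, the moment conditions become
\begin{equation}\label{e:b}
\sum_{j=1}^n(q_j^m-1)\,b_j^m=1\qquad(1\le m\le n).
\end{equation}
These equations make sense for real bases, and we find the exact range in
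which the phenomenon persists.

\begin{theorem}\label{th:real}
If $q_1,\ldots,q_n\ge q_\infty$ are real, then \eqref{e:b} has exactly $n!$
complex solutions. Each has distinct, positive coordinates, and each of the
$n!$ orderings of the coordinates occurs once. If instead
$q_1=\cdots=q_n=q$ with $1<q<q_\infty$, then \eqref{e:b} has no real solution
once $n$ is large.
\end{theorem}

For equal bases, \eqref{e:b} is symmetric, and Kuperberg solved it by the roots
of a truncated $q$-exponential series. The role of $q_\infty$ for truncated
series is known from \cite{KLV,KS}. For mixed bases the symmetry is lost. We
start from equal bases and increase the bases continuously, using a
determinant argument of the kind familiar from Chebyshev systems \cite{KSt} to
show that the solution survives. B\'ezout's theorem then gives uniqueness.
Besides \eqref{e:klv}, the only specialized result that we use is the binary
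case of \cite[Lemma 5]{K}, which is stated in the proof of
Lemma~\ref{l:rate}.

\section{The proof}

The first lemma is the cumulant argument of \cite[Lemma 2]{K}.

\begin{lemma}\label{l:cum}
The first $2n$ moments of $\tX$ and $Y$ agree if and only if \eqref{e:b} holds
with $q_j=p_j^2$ and $b_j=a_j^2$.
\end{lemma}

\begin{proof}
We may compare cumulants instead of moments, and the odd ones vanish. If $Y$ is
independent of $X_j$, then $X_j+Y$ is distributed as $p_jY$. Hence
$\kappa_{2m}(X_j)=(p_j^{2m}-1)\kappa_{2m}(Y)$ and
$$\kappa_{2m}(\tX)=\kappa_{2m}(Y)\sum_j(p_j^{2m}-1)a_j^{2m}.$$
Finally $\kappa_{2m}(Y)\ne0$, because
$\log E[e^{zY}]=\sum_{l\ge1}\log\bigl(1+z^2/(\pi l)^2\bigr)$.
\end{proof}

From now on we number the digits from the least significant one, and we
rescale. With $k=n+1-j$, put
$$q_k=p_j^2,\qquad A_k=(a_jP_j)^2,\qquad A_{n+1}=1,$$
$$y_k=q_1\cdots q_{k-1}A_k\quad(1\le k\le n+1),\qquad
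v_k=q_ky_k\quad(1\le k\le n),\qquad v_0=0.$$
Thus $y_k=(P_na_j)^2$ and $y_{n+1}=P_n^2$. We let the $q_k$ be arbitrary real
numbers greater than $1$. Up to this scaling and reordering, \eqref{e:b} is the
system
\begin{equation}\label{e:sys}
\sum_{k=0}^nv_k^m=\sum_{k=1}^{n+1}y_k^m\qquad(1\le m\le n)
\end{equation}
in the unknowns $y_1,\ldots,y_n$. By Newton's identities, \eqref{e:sys} says
that $\prod_{k=0}^n(x-v_k)$ and $\prod_{k=1}^{n+1}(x-y_k)$ differ by a
constant. If no $y_k$ vanishes, this is the same as
\begin{equation}\label{e:id}
\prod_{k=1}^{n+1}\Bigl(1-\frac x{y_k}\Bigr)
+x\prod_{k=1}^n\Bigl(1-\frac x{v_k}\Bigr)=1.
\end{equation}
Note that the leading coefficients in \eqref{e:id}, together with
$v_k=q_ky_k$, already force $y_{n+1}=q_1\cdots q_n$.

\begin{lemma}\label{l:bezout}
The system \eqref{e:sys} has at most $n!$ complex solutions.
\end{lemma}

\begin{proof}
Treat $y_{n+1}$ as a homogenizing variable. If $y_{n+1}=0$, then the multisets
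$\{y_1,\ldots,y_n\}$ and $\{q_1y_1,\ldots,q_ny_n\}$ coincide. Comparing their
largest moduli shows that every $y_k$ is $0$. So the projective solution set
misses a hyperplane and is therefore finite. The equations have degrees
$1,\ldots,n$, and B\'ezout's theorem applies.
\end{proof}

Call a real solution \emph{ordered} if
$$0<y_1<\cdots<y_{n+1}\qquad\text{and}\qquad v_1<\cdots<v_n.$$
For an ordered solution, define
$$\beta_k=(-1)^{k-1}\log A_k,\qquad
\delta_k=\beta_k+\beta_{k+1}=(-1)^{k-1}\log\frac{v_k}{y_{k+1}}.$$
Let $I_k=[y_k,v_k]$ for $1\le k\le n$, and let $J_k$ be the closed interval
with endpoints $v_k$ and $y_{k+1}$ for $0\le k\le n$. We regard an interval $K$
also as the functional $K(h)=\int_Kh(x)\,dx$ on polynomials of degree less than
$n$.

For example, if $(p_1,p_2)=(2,3)$, then $(q_1,q_2)=(9,4)$ and
$$(v_0,y_1,y_2,v_1,v_2,y_3)\approx(0,\ 1.163,\ 8.899,\ 10.467,\ 35.595,\ 36).$$
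The intervals $I_1$ and $I_2$ overlap in $J_1$, while $J_0$ and $J_2$ lie
outside them. The next lemma shows that this pattern is general.

\begin{lemma}\label{l:det}
At an ordered solution, $\delta_k>0$ for $1\le k\le n$. If $K_1,\ldots,K_n$ is
any subsequence of $J_0,I_1,J_1,\ldots,I_n,J_n$, then
$$\det\bigl(K_l(x^{m-1})\bigr)_{l,m=1}^n>0.$$
\end{lemma}

\begin{proof}
Let $B(x)$ be the first product in \eqref{e:id}. The roots of $B$ are
$y_1,\ldots,y_{n+1}$, and the roots of $B-1$ are $v_0,\ldots,v_n$. By Rolle's
theorem, $B$ has $n$ simple critical points $\xi_1<\cdots<\xi_n$, and
$J_k\subset(\xi_k,\xi_{k+1})$, where $\xi_0=-\infty$ and $\xi_{n+1}=\infty$. On
this interval $B$ decreases if $k$ is even and increases if $k$ is odd. So
$v_k<y_{k+1}$ for even $k$ and $v_k>y_{k+1}$ for odd $k$, which means that
$\delta_k>0$.

Let $L_k$ be the gap between $J_{k-1}$ and $J_k$. Then
\begin{equation}\label{e:list}
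J_0,L_1,J_1,\ldots,L_n,J_n
\end{equation}
are consecutive intervals of positive length. As functionals, $I_k=L_k+J_k$ for
odd $k$ and $I_k=J_{k-1}+L_k$ for even $k$. Substitute these sums into the
determinant and expand. In each resulting term the rows occur in weakly
increasing order from the list \eqref{e:list}. A term with a repeated row
vanishes. A term without one is the integral of $\prod_{l<m}(x_m-x_l)$ over a
product of increasing intervals, so it is positive. The term in which every
$I_k$ is replaced by $L_k$ has no repeated row.
\end{proof}

Write $\partial_i=-q_i\,\partial/\partial q_i$. The following lemma is the main
point of the argument.

\begin{lemma}\label{l:deriv}
An ordered solution is nondegenerate, so it extends smoothly to nearby values
of $(q_1,\ldots,q_n)$. For $1\le i,k\le n$ it satisfies
$$\partial_i\beta_k>0,\qquad\text{and}\qquad
\partial_i\beta_k\ge\partial_1\beta_k\quad\text{if }i\le k.$$
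\end{lemma}

\begin{proof}
The Jacobian matrix of \eqref{e:sys} in the variables $\log y_k$ has entries
$m(v_k^m-y_k^m)=m^2I_k(x^{m-1})$. It is nonsingular by Lemma~\ref{l:det}.

Fix $i$ and let $\gamma_k=\partial_i\log A_k$, so that $\gamma_{n+1}=0$. Then
$\partial_i\log y_k$ is $\gamma_k$ for $k\le i$ and $\gamma_k-1$ for $k>i$,
while $\partial_i\log v_k$ is $\gamma_k$ for $k<i$ and $\gamma_k-1$ for
$k\ge i$. Differentiate \eqref{e:sys} and take linear combinations. For every
polynomial $G$ of degree at most $n$ with $G(0)=0$, we obtain
$$\sum_{l=1}^n\gamma_l\bigl(G(v_l)-G(y_l)\bigr)
=\sum_{m=i}^n\bigl(G(v_m)-G(y_{m+1})\bigr).$$
By \eqref{e:sys} itself, the sum on the right would vanish if it began at
$m=0$. If $h=G'$, then $G(y_{m+1})-G(v_m)=(-1)^mJ_m(h)$. Hence
\begin{equation}\label{e:lin}
\sum_{l=1}^n\gamma_lI_l(h)=-\sum_{m=i}^n(-1)^mJ_m(h)
=\sum_{m=0}^{i-1}(-1)^mJ_m(h).
\end{equation}

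Let $h_1,\ldots,h_n$ be the basis dual to $I_1,\ldots,I_n$. By Cramer's rule,
$$J_m(h_k)=\frac{\det(I_1,\ldots,I_{k-1},J_m,I_{k+1},\ldots,I_n)}
{\det(I_1,\ldots,I_n)}.$$
Moving $J_m$ to its place in the sequence of Lemma~\ref{l:det} takes $k-1-m$
transpositions if $m<k$, and $m-k$ transpositions if $m\ge k$. So
$(-1)^mJ_m(h_k)$ is nonzero, with sign $(-1)^{k-1}$ for $m<k$ and sign $(-1)^k$
for $m\ge k$. Taking $h=h_k$ in \eqref{e:lin} now gives
$$\partial_i\beta_k=\sum_{m<i}|J_m(h_k)|\quad(i\le k),\qquad
\partial_i\beta_k=\sum_{m\ge i}|J_m(h_k)|\quad(i\ge k).$$
Both claims follow.
\end{proof}

Next we need a solution to start from. Suppose that every $q_k$ equals $q$, and
let
$$Q_n(x)=\sum_{m=0}^n\mu_m(-x)^mq^{-\binom m2},\qquad
\mu_m=\prod_{l=0}^{m-1}(1-q^{l-n}).$$
This is a rescaled reversal of the polynomial in \cite[Lemma 3]{K}. Comparing
coefficients shows that
\begin{equation}\label{e:fe}
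(1-q^{-n}x)\,Q_n(x)+xQ_n(x/q)=1=\Theta_q(x)+x\Theta_q(x/q).
\end{equation}
The first equality is \eqref{e:id} for the roots of $Q_n$. Since \eqref{e:sys}
now prescribes the first $n$ power sums of $y_1,\ldots,y_n$, its solutions are
exactly the orderings of these roots. By dominated convergence,
$Q_n\to\Theta_q$ locally uniformly as $n\to\infty$.

\begin{lemma}\label{l:equal}
If $q\ge q_\infty$, then $Q_n$ has $n$ distinct roots in $(0,q^n)$. Thus an
ordered solution exists when every $q_k$ equals $q$.
\end{lemma}

\begin{proof}
By \eqref{e:klv}, choose $x_0\in(1,q)$ with $\Theta_q(x_0)\le0$. (For $q=4$ one
can take $x_0=2$.) We first show that $Q_n(x_0)<0$. Let $H=Q_n-\Theta_q$, so
that
$$H(s)=\sum_{m\ge1}(-1)^{m-1}(1-\mu_m)s^mq^{-\binom m2},$$
where $\mu_m=0$ for $m>n$. For $1\le m\le n$ we have
$1-\mu_m\ge q^{m-1-n}$, and hence
$$1-\mu_{m+1}=1-\mu_m+\mu_mq^{m-n}\le(1+q)(1-\mu_m).$$
The resulting inequality is trivial for $m>n$. So for $0<s<1/q$ the terms of
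$H(s)$ decrease in magnitude, and $H(s)\le q^{-n}s$.

Put $w=x_0/q<1$. By \eqref{e:fe}, $\Theta_q(w)\ge1/x_0>w/q$, and also
$$(1-q^{-n}w)H(w)=w\bigl(q^{-n}\Theta_q(w)-H(w/q)\bigr)>0.$$
Therefore $Q_n(w)>1/x_0$, and \eqref{e:fe} gives $Q_n(x_0)<0$.

We now propagate the sign with the functional equation, as is customary for
$\Theta_q$. Let $x_r=q^rx_0$. For $1\le r\le n-1$ we have $2<x_r<q^n$ and
$$Q_n(x_r)=\frac{1-x_rQ_n(x_{r-1})}{1-q^{-n}x_r}.$$
By induction, $(-1)^{r-1}Q_n(x_r)>1$. So $Q_n$ alternates in sign at
$0,x_0,\ldots,x_{n-1}$.
\end{proof}

\begin{lemma}\label{l:exist}
Suppose that $q_1,\ldots,q_n\ge q\ge q_\infty$.
\begin{enumerate}
\item[(a)] There is exactly one solution with $y_1<\cdots<y_n$, and it is
ordered.
\item[(b)] For $1\le k\le n$, the number $\beta_k$ is positive and strictly
decreasing in each $q_i$. It strictly increases when any $q_{n+1}\ge q_\infty$
is appended.
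\item[(c)] If every $q_i$ equals $q$, then $A_k\to q^{1-k}\vartheta_k(q)$ as
$n\to\infty$. In general, $A_k$ lies strictly between $1$ and this limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the parameters along the segment from $(q,\ldots,q)$ to
$(q_1,\ldots,q_n)$, starting with the solution from Lemma~\ref{l:equal}. By
Lemma~\ref{l:deriv}, it continues as an ordered solution for some time. Suppose
that it has been continued over a half-open subsegment. There each $\delta_k$
is positive and nonincreasing, so it converges at the endpoint. Hence so does
each $\beta_k=\delta_k-\delta_{k+1}+\cdots\pm\delta_n$, and the limit is a
positive solution. Now
\begin{equation}\label{e:ratios}
\frac{y_{k+1}}{y_k}=q_k\,e^{(-1)^k\delta_k},\qquad
\frac{v_{k+1}}{v_k}=q_{k+1}\,e^{(-1)^k\delta_k}.
\end{equation}
These ratios are at least $q$ if $k$ is even, and they are nondecreasing along
the segment if $k$ is odd. So the limit is ordered, and the solution continues
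over the whole segment.

Apply this to each permutation $\sigma$ of the parameters. We obtain a positive
solution of the original system with $y_{\sigma(1)}<\cdots<y_{\sigma(n)}$.
These $n!$ solutions are distinct, and by Lemma~\ref{l:bezout} there are no
others. This proves (a). It follows that the ordered solution is a smooth
function on $[q_\infty,\infty)^n$, so each $\beta_k$ is strictly decreasing in
each $q_i$ by Lemma~\ref{l:deriv}.

Now append $q_{n+1}$ and let it increase to $\infty$. As above, each $\delta_k$
converges. Thus $y_1,\ldots,y_{n+1}$ and $v_1,\ldots,v_n$ have positive limits,
which are strictly increasing by \eqref{e:ratios}, while $y_{n+2}$ and
$v_{n+1}$ tend to $\infty$. The identity \eqref{e:id} of size $n+1$ therefore
tends to the identity of size $n$, and the limit is the ordered solution of
size $n$. Since the limit is approached strictly monotonically,
$$\beta_k(q_1,\ldots,q_{n+1})>\beta_k(q_1,\ldots,q_n)\qquad(1\le k\le n+1).$$
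The right side is $0$ when $k=n+1$. This argument also works for $n=0$, so (b)
follows by induction.

For equal parameters, $y_k=q^{k-1}A_k$ is the $k$th root of $Q_n$. It tends to
$\vartheta_k(q)$ by Hurwitz's theorem. The rest of (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
The $n!$ solutions were found in the proof of Lemma~\ref{l:exist}. If
$1<q<q_\infty$, then $\Theta_q$ has a nonreal zero by \eqref{e:klv}. By
Hurwitz's theorem, so does $Q_n$ for all large $n$.
\end{proof}

Lemmas~\ref{l:cum} and \ref{l:exist} establish existence and uniqueness in
Theorem~\ref{th:main}. To bound $D$, we must show that the error in $A_k$
shrinks faster than its weight in $D$ grows. Let
$$\omega_k=q_1^{-1}q_2^{-2}\cdots q_k^{-k}.$$

\begin{lemma}\label{l:rate}
In the region $q_1,\ldots,q_n\ge4$, the quantity $q_i\,|\sqrt{A_k}-1|$ is
strictly decreasing in $q_i$ whenever $i\le k\le n$. Moreover
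$$\omega_k/3<|\sqrt{A_k}-1|<2\omega_k.$$
\end{lemma}

\begin{proof}
Let $\eta_k=\partial_1\beta_k$, which is positive for $k\le n$. Since
$\partial_i|\sqrt{A_k}-1|=\frac12\sqrt{A_k}\,\partial_i\beta_k$,
Lemma~\ref{l:deriv} reduces the first claim to
\begin{equation}\label{e:goal}
\eta_k>2\,\bigl|1-A_k^{-1/2}\bigr|.
\end{equation}
We will use the value of \eqref{e:id} at $x=y_m$:
\begin{equation}\label{e:y}
y_m\prod_{l=1}^n\Bigl(1-\frac{y_m}{v_l}\Bigr)=1\qquad(1\le m\le n+1).
\end{equation}
Step 1 estimates its factors, Step 2 estimates its derivative and treats
$k=1$, and Step 3 treats $k\ge2$. Throughout, $t=1/q_1\le1/4$.

\Step{1} Kuperberg \cite[Lemma 5]{K} proved that if every $q_i$ equals $4$ and
$2\le k\le n$, then $1/A_k$ lies between $1$ and
$1+(-1)^k4^{1-\binom{k+1}2}$. Also $\Theta_4(1.54)=-0.0028\ldots$, so
$\vartheta_1(4)<1.54$. By Lemma~\ref{l:exist}, for all $q_i\ge4$,
\begin{equation}\label{e:A}
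1<A_1<1.54,\qquad 0.94<A_2\le1,\qquad |A_k-1|<10^{-k}\quad(k\ge3).
\end{equation}

For $2\le k\le n$, let $\rho_k=|A_k/A_{k+1}-1|=|v_k/y_{k+1}-1|$. Let
$r_{kl}=v_l/y_{k+1}$ for $l<k$ and $r_{kl}=y_{k+1}/v_l$ for $l>k$. By
\eqref{e:A},
\begin{equation}\label{e:r}
r_{k1}<1.55\cdot4^{1-k},\qquad r_{kl}<1.003\cdot4^{-|k-l|}\quad(l\ge2).
\end{equation}
Equation \eqref{e:y} with $m=k+1$ can be written as
$$\rho_k=\omega_k\cdot\frac{A_1\cdots A_k}{A_{k+1}^{k+1}}
\cdot\prod_{l\ne k}(1-r_{kl})^{-1}.$$
The middle factor lies between $0.93$ and $1.56$ by \eqref{e:A}. The last
factor is at least $1$. Since
$\prod_{s\ge1}(1-1.003\cdot4^{-s})^{-1}<1.46$, it is at most
$1.46/(1-1.55/4)$ if $k=2$, and at most $1.46^2/(1-1.55/16)$ if $k\ge3$. Both
numbers are less than $2.4$. Thus
\begin{equation}\label{e:rho}
0.9\,\omega_k<\rho_k<3.8\,\omega_k\qquad(k\ge2).
\end{equation}
In particular, for $k\ge2$,
\begin{equation}\label{e:rho2}
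\rho_k<0.2375\,t<\frac t4,\qquad \rho_{k+1}<\frac{\rho_k}{15},\qquad
\sum_{l\ge3}l\rho_l<0.012\,t.
\end{equation}
Since $\delta_k=|\log(1\pm\rho_k)|$, we also have
\begin{equation}\label{e:delta}
|\delta_k-\rho_k|\le\frac{\rho_k^2}{2(1-\rho_k)}<0.14\,t\rho_k\le0.035\,\rho_k.
\end{equation}

\Step{2} Let $\gamma_k=\partial_1\log A_k=(-1)^{k-1}\eta_k$, with
$\gamma_{n+1}=\eta_{n+1}=0$. Then $\partial_1\log y_1=\gamma_1$,
$\partial_1\log y_m=\gamma_m-1$ for $m\ge2$, and
$\partial_1\log v_l=\gamma_l-1$. The logarithmic derivative of \eqref{e:y} for
$m=1$ is
\begin{equation}\label{e:d1}
\eta_1=\sum_{l=1}^n\frac{y_1}{v_l-y_1}\,(1+\eta_1-\gamma_l).
\end{equation}
For $m=k+1$ with $2\le k\le n$, it is
\begin{equation}\label{e:dk}
\eta_k+\eta_{k+1}=\rho_kR_k,\qquad
R_k=1-\gamma_{k+1}+\sum_{l\ne k}d_{kl}(\gamma_l-\gamma_{k+1}),
\end{equation}
where $d_{kl}=y_{k+1}/(y_{k+1}-v_l)$. By \eqref{e:r},
$$1<d_{k1}<1.64,\qquad |d_{kl}|<1.34\quad(l\ge2),\qquad
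\sum_{l>k}|d_{kl}|<0.45.$$
So the coefficient of $\gamma_{k+1}$ in $R_k$ has absolute value at most
$$1.34+\bigl(1+1.64+1.34(k-2)+0.45\bigr)<2(k+1).$$
It follows that
\begin{equation}\label{e:S}
|R_k-1-d_{k1}\eta_1|\le S:=1.34\,\eta_2+2\sum_{l\ge3}l\eta_l.
\end{equation}

We claim that $S<0.39\,t+0.16\,\eta_1$. If $n=1$, then $S=0$. Otherwise let
$N=\max_{k\ge2}R_k$. By \eqref{e:dk}, $\eta_l\le N\rho_l$ for $l\ge2$, so
$S<0.35\,tN$ by \eqref{e:rho2}. Then \eqref{e:S} gives
$N<1+1.64\,\eta_1+0.0875\,N$, whence $N<1.1+1.8\,\eta_1$. The claim follows.

Since $\eta_l\le S<1+\eta_1$ for $l\ge2$, every term of \eqref{e:d1} is
positive. The first term is $1/(q_1-1)$, so
\begin{equation}\label{e:eta1}
\eta_1>t\qquad\text{and therefore}\qquad S<0.55\,\eta_1.
\end{equation}
Now $\gamma_l\le\eta_1$ for every $l$. Using \eqref{e:d1} again, and then
\eqref{e:y},
$$\eta_1\ge\sum_l\frac{y_1}{v_l-y_1}>-\sum_l\log\Bigl(1-\frac{y_1}{v_l}\Bigr)
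=\log A_1>2\bigl(1-A_1^{-1/2}\bigr).$$
This is \eqref{e:goal} for $k=1$. The first claim of the lemma for $k=1$ then
gives
$$q_1(\sqrt{A_1}-1)<4(\sqrt{1.54}-1)<1.$$
On the other hand $A_1\ge(1-t)^{-1}$ by \eqref{e:y}, so $\sqrt{A_1}-1>t/2$.
This completes the case $k=1$.

\Step{3} Let $2\le k\le n$. By \eqref{e:S} and \eqref{e:eta1},
$$1+0.45\,\eta_1<R_k<1+2.2\,\eta_1.$$
Put $w_k=\rho_kR_k-\delta_k$. By \eqref{e:delta} and $t<\eta_1$,
$$0.31\,\eta_1\rho_k<w_k<2.34\,\eta_1\rho_k.$$
Hence $w_{k+1}<0.16\,\eta_1\rho_k<w_k$ for $k<n$, by \eqref{e:rho2}. Equation
\eqref{e:dk} says that $(\eta_k-\beta_k)+(\eta_{k+1}-\beta_{k+1})=w_k$, so
$$\eta_k-\beta_k=w_k-w_{k+1}+\cdots\pm w_n>0.15\,\eta_1\rho_k>0.6\,\rho_k^2.$$
The last inequality uses $\eta_1>t>4\rho_k$. Since
$\beta_k\le\delta_k<1.035\,\rho_k$, we conclude that
$$2\bigl|1-A_k^{-1/2}\bigr|\le2(e^{\beta_k/2}-1)<\beta_k+\tfrac12\beta_k^2
<\beta_k+0.6\,\rho_k^2<\eta_k.$$
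This proves \eqref{e:goal}.

Finally $\delta_k-\delta_{k+1}\le\beta_k\le\delta_k$, where $\delta_{n+1}=0$.
So $0.89\,\rho_k<\beta_k<1.035\,\rho_k$ by \eqref{e:rho2} and \eqref{e:delta}.
The ratio of $|\sqrt{A_k}-1|$ to $\beta_k/2$ lies between $1$ and $\sqrt{A_k}$,
hence between $0.96$ and $1.001$. Together with \eqref{e:rho}, this gives
$0.38\,\omega_k<|\sqrt{A_k}-1|<1.97\,\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mono}]
Recall that $\sqrt{A_k}=a_jP_j$ with $k=n+1-j$. The two-sided estimate is that
of Lemma~\ref{l:rate}, with the sign supplied by Lemma~\ref{l:exist}(b). Also
$$D_j=(p_j-1)\,p_{j+1}\cdots p_n\,\bigl|\sqrt{A_k}-1\bigr|.$$
If we increase $p_i$ with $i<j$, or place a new base in front, then the weight
$(p_j-1)p_{j+1}\cdots p_n$ is unchanged and Lemma~\ref{l:exist}(b) applies. If
$i\ge j$, then $p_i^2|\sqrt{A_k}-1|$ is strictly decreasing in $p_i$ by
Lemma~\ref{l:rate}. The remaining factor of $D_j$ is proportional to $1/p_i$ or
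to $(p_i-1)/p_i^2$, and both of these decrease for $p_i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to bound $D$. By Theorem~\ref{th:mono}, for fixed $n$ it is largest
when every base equals $p$. In that case
$$D=(p-1)\sum_{k=1}^n\bigl|\sqrt{y_k}-p^{k-1}\bigr|.$$
By Lemma~\ref{l:exist}, the $k$th term strictly increases with $n$ and tends to
the $k$th term of $C_p$. By monotone convergence, $D$ strictly increases to
$C_p$. So $D<C_p$, the constant is optimal, and $C_p\le C_2$.

Evaluating the series for $\Theta_4$ locates zeros at
$$1.53174,\qquad 3.78989,\qquad 16.01189,$$
to five decimal places. They are the first three zeros, because
$\vartheta_4(4)>63$ by \eqref{e:A}. They contribute $0.29236$ to $C_2$, with an
error below $10^{-5}$. By Lemma~\ref{l:rate}, the other zeros contribute at
most $\sum_{k\ge4}2^k4^{-\binom{k+1}2}<2\cdot10^{-5}$. Thus
$C_2=0.2923\ldots$.
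\end{proof}

\section{Final remarks}

The number of moments in Theorem~\ref{th:main} cannot be raised beyond the free
odd moment $2n+1$, whatever real coefficients are used. If the next moment also
agreed, then \eqref{e:sys} would hold for $m=n+1$. The multisets
$\{v_0,\ldots,v_n\}$ and $\{y_1,\ldots,y_{n+1}\}$ would coincide, so some $y_k$
would vanish. This contradicts Theorem~\ref{th:real}.

Real bases also have a probabilistic meaning. For $0<\lambda<1$, let
$Y_\lambda=\sum_{j\ge1}\pm\lambda^j$, with independent unbiased signs. By the
argument of Lemma~\ref{l:cum}, a sum $\pm a_1\pm\cdots\pm a_n$ has the same
first $2n$ moments as $Y_\lambda$ exactly when \eqref{e:b} holds with
$b_j=a_j^2$ and every $q_j=\lambda^{-2}$. By Theorem~\ref{th:real}, this is
possible for all $n$ if and only if
$$\lambda\le q_\infty^{-1/2}=0.5561\ldots.$$
Solomyak \cite{So} proved that $Y_\lambda$ is absolutely continuous for almost
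every $\lambda\in(\frac12,1)$. So the uniform distribution, which is the case
$\lambda=\frac12$, is one of uncountably many absolutely continuous
distributions with special moments. This is compatible with the informal
conjecture in the introduction of \cite{K} that such distributions are
exceptional, which we have not addressed.

For equal bases, $k=1$, and $n\to\infty$, a much stronger form of monotonicity
was already known. Sokal \cite{Sok} proved that $\vartheta_1(q)$ has positive
coefficients as a power series in $1/q$. Lemmas~\ref{l:exist} and \ref{l:rate}
control only first derivatives, but they apply to every root and to each base
separately.

\end{document}
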